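# Quantum Chaos Border and the Lifetime of a Quantum Register

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard generic quantum computer model, $n$ qubits with random detunings of width $\delta$ and residual couplings of size $J$. Let $\lambda=\ln(\delta/J)$. We prove that for $J\le\delta n^{-1-\epsilon}$ each register state survives, with probability and fidelity close to one, up to the time $J^{-1}\exp(c\lambda^5/\ln\lambda)$. Local normal forms give the power $\lambda^2$ in this exponent. For $J\gg\delta/n$ a typical register state is lost in a time of order $1/J$. However, once a vanishing fraction of the qubits is disconnected, a typical stored bit has the same long lifetime for $J=\delta n^{-a}$ with any $a>0$. We also prove that almost all exact eigenstates are close to register states for $J\le\delta\exp[-C(n\ln n)^{1/5}]$. The stability results hold in any dimension and need no assumption on level statistics.

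## I. Introduction

An idle quantum computer should keep its state. But its qubits have slightly different frequencies, and the couplings that drive its gates cannot be switched off completely. The standard generic quantum computer (SGQC) model [1–3] describes this by $n$ qubits on a square lattice, with detunings of width $\delta$ and residual couplings of size $J$. The many-body level spacing is exponentially small in $n$, yet a register state is directly coupled to only about $n$ others. Applying Åberg's criterion [4] to these states, Georgeot and Shepelyansky placed the chaos border at
$$J_c\sim\delta/n,\tag{1}$$
and supported this by simulations of up to 16 qubits. Their argument is of first order. It leaves open whether the exponentially many states reached at higher orders destroy the register below (1), and how soon.

These questions now belong to the theory of many-body localization [5]. For chains, Imbrie's construction [6], recently re-established in [7,8], gives localization under an assumption on level statistics. The assumption has been removed for resonance-free stretches [9] and for heavy-tailed weak bonds [8]. These proofs are one-dimensional. In two dimensions, avalanches are expected to destroy localization at fixed $J$ [10]. A heuristic analysis suggests a threshold that falls more slowly than any power of $n$ [11].

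Without such assumptions, generic systems are controlled for finite times. Put $\lambda=\ln(\delta/J)$. Local normal forms give quasi-conserved quantities up to times $\exp(c\lambda^{2-\epsilon})$ in chains [12], and non-perturbatively slow dynamics in every dimension [13]. Such an expansion stops at an order proportional to $\lambda$, where signed sums of frequencies become smaller than $J$. The corresponding time is $\exp(c\lambda^2)$. For classical disordered chains, Basko's analysis of resonances [14] predicts the longer scale $\exp(c\lambda^3)$.

Here we go beyond both scales and obtain three results.

1. For $J\le\delta n^{-1-\epsilon}$, a register state survives up to the time
$$T=J^{-1}\exp\left(c\lambda^5/\ln\lambda\right).\tag{2}$$
The power of $n$ in this condition is optimal (Theorem 2).
2. For $J\le\delta\exp[-C(n\ln n)^{1/5}]$, almost all exact eigenstates are close to register states (Theorem 1). The normal form alone would require $J\le\delta e^{-C\sqrt n}$.
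3. The border (1) comes from rare frequency collisions. After the qubits involved are disconnected, stored bits last for the time (2) even at $J=\delta n^{-a}$, for any $a>0$ (Theorem 3).

Unlike the results of [12,13], ours require $n$ to be at most a fixed power of $\delta/J$. The statement about exact eigenstates does not reach (1).

The proof starts with a standard normal form [12,13,15] and continues with a multiscale analysis in Fock space. It uses the methods of Fröhlich and Spencer [16], Wegner [17], and Combes and Thomas [18]. The obstacle is that exponentially many energies depend on only $n$ random variables. We therefore count resonances by the dimension of their span, as in Nekhoroshev's theory [19]. We combine this with the fact that an $m$-dimensional affine subspace contains at most $2^m$ vertices of a cube [20]. The new part is the resulting control of resonant paths, in Lemmas 3 and 4.

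Section II proves a general stability criterion. Section III applies it to the eigenstates of the SGQC model, and Section IV to its time scales. Section V lists what remains open.

## II. Criterion for stability of a register state in many-body systems

Consider $n$ qubits on a graph of degree at most $z$, with
$$H=\sum_i\Gamma_i\sigma_i^z+\sum_{\{ij\}}J_{ij}\sigma_i^x\sigma_j^x,\qquad |J_{ij}|\le J.\tag{3}$$
The couplings are arbitrary fixed numbers. A label $x\in\{\pm1\}^n$ also denotes the corresponding register state.

In this section $J=1$ and $\Gamma_i=\bar\Gamma_i+\xi_i$. Here $\bar\Gamma$ is fixed and $\xi$ is uniform in $[-\rho,\rho]^n$, with $1/4\le\rho\le1/2$. Let $\beta$ be a large parameter, let $k=\lfloor\beta\rfloor$, and assume $n\le e^{A\beta}$. Constants depend only on $z$ and $A$, and inequalities are asserted for large enough $\beta$.

A *pattern* is a connected set $S$ of at most $k$ qubits together with a nonzero vector $v\in\{0,\pm1\}^S$. It is a *collision* if $|v\cdot\bar\Gamma|<e^{7\beta}$. A walk around a spanning tree shows that at most $z^{2m}$ connected sets of size $m$ contain a given qubit. So each qubit lies in at most $e^{C\beta}$ patterns.

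**Proposition.** *Suppose there is no collision. Then there is a unitary $U(\xi)$ such that $\|U\sigma_i^zU^\dagger-\sigma_i^z\|\le e^{-\beta}$ for all $i$, and the following holds. For each register state $s$, with probability at least $1-2e^{-\beta}$, there are a vector $\psi$ and a real $E$ with*
$$\|\psi-s\|\le2e^{-\beta},\qquad\|(UHU^\dagger-E)\psi\|\le\exp(-c\beta^5/\ln\beta).\tag{4}$$
*If $n\le c\beta^5/\ln\beta$, then $\psi$ can be taken to be an exact eigenvector.*

The rest of this section is the proof.

### Normal form

A *word* is a product of operators $\sigma_i^z,\sigma_i^\pm$ on distinct qubits. Write operators as $O=\sum_SO_S$, where $S$ is connected and $O_S$ is a combination of words supported in $S$. Let $|O_S|$ be the sum of the moduli of the coefficients. This norm is submultiplicative and dominates the operator norm. Put
$$\|O\|_{(b)}=\max_i\sum_{S\ni i}e^{b|S|}|O_S|.$$

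Assign the commutator of two overlapping terms to the union of their sets. Since $|S|e^{-\Delta|S|}\le1/(e\Delta)$, we have $\|[G,O]\|_{(b-\Delta)}\le4(e\Delta)^{-1}\|G\|_{(b)}\|O\|_{(b)}$. Using this $m$ times with step $\Delta/m$ gives
$$\|\mathrm{ad}_G^mO\|_{(b-\Delta)}/m!\le\left(4\|G\|_{(b)}/\Delta\right)^m\|O\|_{(b)}.\tag{5}$$

Let $H_0=\sum\bar\Gamma_i\sigma_i^z$ and $P_0=H-H_0$, and allow complex $\xi$ with $|\xi_i|\le1$. Then $\|P_0\|_{(\beta+1)}\le p$, where $p=Ce^{2\beta}$. A word with raising and lowering pattern $v$ is an eigenvector of $\mathrm{ad}_{H_0}$ with eigenvalue $2v\cdot\bar\Gamma$.

Given $P_j$, let $O_j$ consist of its non-diagonal words in terms with $|S|\le k$. Divide each word by its eigenvalue to obtain $G_j$, so that $[H_0,G_j]=O_j$. Conjugation by $e^{G_j}$ turns $H_0+P_j$ into $H_0+P_{j+1}$, where
$$P_{j+1}=P_j-O_j+Y_j,\qquad Y_j=\sum_{m\ge1}\mathrm{ad}_{G_j}^m\left(\frac{P_j}{m!}-\frac{O_j}{(m+1)!}\right).$$

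Let $b_j=\beta+1-j/k$. We claim that $\|P_j\|_{(b_j)}\le2p$ and $\|O_j\|_{(b_j)}\le pe^{-4\beta j}$ for $j\le k$. The absence of collisions gives $\|G_j\|_{(b_j)}\le\frac12e^{-7\beta}\|O_j\|_{(b_j)}$. Then (5) gives
$$\|Y_j\|_{(b_{j+1})}\le12kpe^{-7\beta}\|O_j\|_{(b_j)}\le e^{-4\beta}\|O_j\|_{(b_j)}.$$
Since $O_{j+1}$ is a part of $Y_j$, the claim follows by induction.

Set $U=e^{G_{k-1}}\cdots e^{G_0}$, which is unitary for real $\xi$. It satisfies $\|U\sigma_i^zU^\dagger-\sigma_i^z\|\le\sum_j\|[G_j,\sigma_i^z]\|\le e^{-\beta}$. Moreover
$$P_k=\sum_i\xi_i\sigma_i^z+\sum_{j<k}(Y_j-O_{j+1})+O_k.$$
Separating diagonal from non-diagonal words, we obtain $UHU^\dagger=\sum_i\Gamma_i\sigma_i^z+D'+V$. Here $D'$ is diagonal, $V$ has zero diagonal, both are analytic in $\xi$, and
$$\|D'\|_{(\beta)}\le e^{-\beta},\qquad\max_i\sum_{S\ni i}e^{\beta\max(k,|S|)}|V_S|\le1.\tag{6}$$

### Distances and scales

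The *length* of a vector in $\{0,\pm2\}^n$ is the least number of connected sets of at most $k$ qubits that cover its support. The length $d(x,y)$ of $x-y$ is a metric on register states. At most $e^{\kappa r}$ vectors have length at most $r$, where $\kappa=C\beta$ is chosen so that also $e^\kappa\ge\max(n,e^{2\beta})$.

For a matrix $B$, let $\|B\|_{[a]}$ be the largest row or column sum of $|B(x,y)|e^{ad(x,y)}$. This norm is also submultiplicative and dominates the operator norm. Cutting a walk around a spanning tree into pieces covers a connected set $S$ by at most $3\max(k,|S|)/k$ connected sets of at most $k$ qubits. With $\Lambda=\beta k/40$, (6) therefore gives
$$\|V\|_{[10\Lambda]}\le ne^{-10\Lambda}\le e^{-9\Lambda}.\tag{7}$$

Fix $s$, and subtract from $UHU^\dagger$ its diagonal entry at $s$. This gives $K=D+V$, with diagonal entries $D_x$ and $D_s=0$. Let $\nu(x)$ be the number of qubits on which $x$ differs from $s$. Cauchy's estimate applied to (6) and (7) gives, on the real cube,
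$$\begin{aligned}|D_x(\xi+w)-D_x(\xi)-(x-s)\cdot w|&\le4e^{-\beta}\nu(x)\|w\|_\infty,\\ \|V(\xi+w)-V(\xi)\|&\le2e^{-9\Lambda}\|w\|_\infty.\end{aligned}\tag{8}$$

Put $Q=\Lambda/\kappa$, which is of order $\beta$, and define
$$m_2=\left\lfloor\frac{Q}{10}\right\rfloor,\qquad m_1=\left\lfloor\frac{m_2\beta}{100\ln\beta}\right\rfloor,\qquad N_*=\left\lfloor\frac{Qm_1}{100}\right\rfloor.$$
Then $N_*\le\beta^3$ and $2^{4m_1}\le e^{\Lambda/10}$. The product $\Lambda N_*$ is of order $\beta^5/\ln\beta$.

For $0\le N\le N_*$, let $\Omega_N$ be the ball of radius $N$ about $s$. It has at most $e^{\kappa N}$ states, each with $\nu(x)\le\beta^4$. Write $K_\Omega$ for the restriction of $K$ to a set $\Omega$.

We need a reference energy that depends weakly on $\xi$. Let $\mathcal A_N$ be the set of $\xi$ for which $K_{\Omega_N}$ has an eigenvector with $\psi(s)=1$ and $\|\psi-s\|\le e^{-\beta}$. Its eigenvalue $E_N=\langle s|V|\psi\rangle$ obeys $|E_N|\le e^{-9\Lambda}$. For two such eigenvectors, at $\xi$ and $\xi'$,
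$$(E_N-E_N')\langle\psi'|\psi\rangle=\langle\psi'|K(\xi)-K(\xi')|\psi\rangle.$$
The linear term in (8) vanishes at $x=s$, so it contributes only $O(\beta^4e^{-2\beta})\|\xi-\xi'\|_\infty$. Hence $E_N$ is single valued on $\mathcal A_N$ and has Lipschitz constant $O(\beta^4e^{-\beta})$ for $\|\cdot\|_\infty$. Extend it to the whole cube, keeping both bounds.

### Two elementary estimates

**Lemma 1.** *Let $\xi$ be uniform in a cube of side $h$. Let $u_1,\dots,u_q,v_1,\dots,v_m\in\{0,\pm2\}^n$ be linearly independent and supported in one set of at most $\beta^4$ qubits, with $q\le m\beta/(100\ln\beta)$. Suppose that real continuous functions $g_j$ on the cube satisfy*
$$|g_j(\xi+w)-g_j(\xi)-v_j\cdot w|\le e^{-\beta/2}|w|$$
*whenever $w$ is orthogonal to all $u_i$. Then $\mathbb P(\max_j|g_j|\le\gamma)\le(e^\beta\gamma/h)^{m/2}$.*

*Proof.* Fix the coordinates outside the supporting set, leaving $n'\le\beta^4$ variables. Let $B$ be the matrix whose rows are the $v_j$ projected orthogonally to the $u_i$. Then $\det BB^T$ is the Gram determinant of all the vectors divided by that of the $u_i$. The numerator is a positive integer, and the denominator is at most $(4\beta^4)^q$.

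So the singular values of $B$ have product at least $\beta^{-3q}\ge e^{-3m\beta/100}$. Each of them is at most $2\beta^4$. It follows that the largest $m'=\lceil m/2\rceil$ of them are at least $e^{-\beta/10}$. Let $Y$ be the span of the corresponding right singular vectors.

If two points of the event differ by $w\in Y$, then
$$e^{-\beta/10}|w|\le|Bw|\le\sqrt m\,(2\gamma+e^{-\beta/2}|w|),$$
so $|w|\le e^{\beta/2}\gamma$. Each section of the event parallel to $Y$ thus has volume at most $(e^{\beta/2}\gamma)^{m'}$. The projection of the cube on $Y^\perp$ has volume at most $\binom{n'}{m'}h^{n'-m'}$. The probability is therefore at most $(e^\beta\gamma/h)^{m'}$, which proves the claim. ∎

**Lemma 2.** *Let $\Omega$ be any set of register states containing $s$, and let $E=E_N(\xi)$.*

*(a) The distance from $E$ to the spectrum of $K_{\Omega\setminus s}$ is at least $\gamma$, except with probability $4n|\Omega|\gamma$.*

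*(b) Suppose this distance is at least $\gamma$. Let $\psi$ be supported in $\Omega$, with $\psi(s)=1$, $\|\psi-s\|\le1$ and $\|(K-E)\psi\|\le r\le\gamma/2$. Then $K_\Omega$ has an eigenvector $\psi'$ with $\psi'(s)=1$ and $\|\psi'-\psi\|\le4r/\gamma$, whose eigenvalue is within $r$ of $E$.*

*Proof.* (a) Move $\xi$ along a line $\xi+ts$. Since $(x-s)\cdot s=-2\nu(x)$, (8) shows that each ordered eigenvalue of $K_{\Omega\setminus s}-E$ decreases at rate at least one. It therefore lies in $(-\gamma,\gamma)$ on a segment of Euclidean length at most $2\gamma\sqrt n$. The projection of the cube along $s$ has volume $\sqrt n(2\rho)^{n-1}$. Now sum over the eigenvalues.

(b) Some eigenvalue $E'$ of $K_\Omega$ lies within $r$ of $E$, and $\|(K_{\Omega\setminus s}-E')^{-1}\|\le2/\gamma$. Its eigenvector therefore cannot vanish at $s$. Normalize it by $\psi'(s)=1$. Then $\|(K_{\Omega\setminus s}-E')(\psi'-\psi)\|\le2r$, which gives the bound. ∎

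### Resonances

Fix $1\le N\le N_*$ and put
$$\ell_1=\frac N{8m_1},\quad\ell_2=\frac N{8m_2},\quad\gamma_1=e^{-\Lambda},\quad\gamma_2=e^{-8\Lambda-\Lambda\ell_1},\quad\gamma_3=e^{-3\kappa N}.$$
Let $M=K_{\Omega_N\setminus s}-E_N$. Divide the cube into congruent cubic cells of side between $\frac12e^{-2\Lambda}$ and $e^{-2\Lambda}$. Let $\hat\xi$ be the centre of the cell containing $\xi$, and define
$$R_1=\{x\in\Omega_N\setminus s:\ |D_x(\hat\xi)|\le\gamma_1\}.$$

A *link* is a pair of states of $R_1$ at distance at most $\ell_1$. When forming spans we identify a pair with its difference vector. A *cluster* $\mathcal C$ is a component of $R_1$ under links, and $L(\mathcal C)$ is the span of its links. All these objects depend only on the cell, so the position of $\xi$ within the cell remains random.

By (8), $|D_x(\xi)|\le2\gamma_1$ on $R_1$. On the complement $X$ of $R_1$ in $\Omega_N\setminus s$ we have $|D_x(\xi)-E_N|\ge\gamma_1/2$. A Neumann series gives $\|M_{XX}^{-1}\|_{[10\Lambda]}\le4e^\Lambda$. The Schur complement of $M$ on $R_1$ is thus $M_1=D-E_N+V_1$, with
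$$V_1=V_{R_1R_1}-V_{R_1X}M_{XX}^{-1}V_{XR_1},\qquad\|V_1\|_{[10\Lambda]}\le2e^{-9\Lambda}.\tag{9}$$
By (8) and the resolvent identity, $V_1$ has Lipschitz constant $O(e^{-9\Lambda})$ in each cell. Let $R_2$ be the union of the clusters whose diagonal block in $M_1$ has an eigenvalue of modulus at most $\gamma_2$.

Call a subspace $W\subset\mathbb R^n$ *small* if it is spanned by at most $4m_1$ vectors of $\{0,\pm2\}^n$ of total length at most $N$. There are at most $2^Ne^{\kappa N}\le e^{2\kappa N}$ small spaces. The register states in $s+W$ lie in $\Omega_N$. There are at most $2^{4m_1}$ of them, since some $\dim W$ coordinates determine a point of $s+W$.

**Lemma 3.** *Except with probability $2e^{-\Lambda}$, every small space $W$ has the following two properties.*

*(I) The vectors $x-s$ with $x\in R_1\cap(s+W)$ span fewer than $m_1$ dimensions.*

*(II) Take any clusters $\mathcal C_j\subset R_2\cap(s+W)$ and points $x_j\in\mathcal C_j$. The vectors $x_j-s$ span fewer than $m_2$ dimensions modulo $\sum_jL(\mathcal C_j)$.*

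*Proof.* If (I) fails, some $s+W$ contains $m_1$ states with independent $x-s$ and $|D_x(\xi)|\le2\gamma_1$. Apply Lemma 1 with $q=0$ and sum over all choices. Since $\kappa N\le\Lambda m_1/100$, the probability is at most
$$e^{2\kappa N}\,2^{4m_1^2}\,(4e^\beta\gamma_1)^{m_1/2}\le e^{-\Lambda}.$$

Now condition on a cell in which (I) holds. If (II) fails, we can select $m_2$ of the clusters whose vectors $x_j-s$ are independent modulo the sum of their own spaces $L(\mathcal C_j)$. By (I), this sum has a basis $u_1,\dots,u_q$ of links with $q<m_1$.

If $w$ is orthogonal to the $u_i$, then $(x-s)\cdot w$ is constant on each selected cluster. The shift $\xi\to\xi+w$ therefore changes the block of $\mathcal C_j$ by the scalar $(x_j-s)\cdot w$, up to an error of norm $O(\beta^4e^{-\beta})|w|$. By Weyl's inequality, each ordered eigenvalue of the block satisfies the hypothesis of Lemma 1 with $v_j=x_j-s$.

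For a given $W$, there are at most $2^{4m_1}$ choices of a cluster together with an eigenvalue index. The conditional probability is thus at most
$$e^{2\kappa N}\,2^{4m_1m_2}\,(2e^{\beta+2\Lambda}\gamma_2)^{m_2/2}\le\exp\left(2\kappa N-\tfrac12\Lambda\ell_1m_2-\Lambda m_2\right).$$
Finally, $\frac12\Lambda\ell_1m_2\ge6\Lambda N\beta^{-1}\ln\beta\ge2\kappa N$, so this is at most $e^{-\Lambda}$. ∎

### Resonant paths

Let $d_1(x,y)$ be the least cost of a path from $x$ to $y$ in $\Omega_N$, where a step costs $d$ but links are free. Define $d_2$ in the same way, where a step costs $d_1$ but steps between points of $R_2$ with $d_1\le\ell_2$ are free. These are pseudometrics with $d_2\le d_1\le d$. The next lemma says that free steps cannot carry the state far.

**Lemma 4.** *If (I) and (II) hold and $d(s,y)\ge N/2$, then $d_2(s,y)\ge N/8$.*

*Proof.* Suppose $d_2(s,y)<N/8$. By the triangle inequality there is an optimal path $s=x_0,x_1,\dots,x_t,y$ with $x_j\in R_2$ for $j\ge1$. Let $\mathcal C_j$ be the cluster of $x_j$. Replace each step by an optimal $d_1$-path with interior points in $R_1$, and call this a *leg*.

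The steps of a leg that are not links are called *jumps*. Apart from the first and last steps of the whole path, every jump is longer than $\ell_1$. The jumps in any $m_2$ legs have total length less than $N/8+m_2\ell_2=N/4$. Their number is therefore at most $2m_1+2$.

Call $W$ *admissible* if it is spanned by two families:

- jumps taken from at most $m_2$ legs;
- links that have both ends in $s+W$ and span fewer than $m_1$ dimensions.

An admissible space is small, and its generators can be chosen with total length less than $3N/8$. If we add to it a link with one end in $s+W$, the new space is still small and contains both ends after translation by $s$. By (I), its links again span fewer than $m_1$ dimensions, so it is admissible. Thus we can follow a path starting in $s+W$ and add its steps one at a time. The space stays admissible as long as jumps from at most $m_2$ legs are used.

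Put $L_j=\sum_{i\le j}L(\mathcal C_i)$ and $\Delta_i=x_i-x_{i-1}$. We construct sets $I_j\subset\{1,\dots,j\}$ with $|I_j|<m_2$ such that:

(i) $\Delta_1,\dots,\Delta_j$ lie in $L_j+\mathrm{span}\{\Delta_i:i\in I_j\}$;

(ii) the space $W_j$ spanned by $L_j$ and all steps of the legs in $I_j$ is admissible.

Note that (i) implies $\mathcal C_1,\dots,\mathcal C_j\subset s+W_j$. Start with $I_0=\emptyset$.

Given $I_j$, follow leg $j+1$ and then walk through all links of $\mathcal C_{j+1}$, adding each step to $W_j$. This gives an admissible $W'$ with $\mathcal C_1,\dots,\mathcal C_{j+1}\subset s+W'$. By (II), the vectors $\Delta_1,\dots,\Delta_{j+1}$ span fewer than $m_2$ dimensions modulo $L_{j+1}$. By (i), a basis of this span can be chosen with indices in $I_j\cup\{j+1\}$. Let $I_{j+1}$ be its index set. Then (i) holds for $j+1$.

Each retained leg starts in $s+W_{j+1}$ and hence stays in it. The links generating $W_{j+1}$ therefore have their ends in $s+W_{j+1}\subset s+W'$. Property (I) for $W'$ now gives (ii).

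Finally, add the last leg to $W_t$. This gives an admissible $W$ with $y\in s+W$. Hence $d(s,y)<3N/8$, a contradiction. ∎

### Decay of the resolvent

For a function $\chi$ on $\Omega_N$, write $B^\chi=e^\chi Be^{-\chi}$.

**Lemma 5.** *Let $\varphi=\Lambda d_2(s,\cdot)$. If $\|M^{-1}\|\le2/\gamma_3$, then $\|(M^\varphi)^{-1}\|\le24/(\gamma_2\gamma_3)$.*

*Proof.* Write $M_1=M_1^0+V_1'$, where $M_1^0$ consists of the diagonal blocks of the clusters. Different clusters are more than $\ell_1$ apart, so (9) gives $\|V_1'\|_{[5\Lambda]}\le\gamma_2/2$.

Take any $\chi$ with $|\chi(x)-\chi(y)|\le5\Lambda d_1(x,y)$. It is constant on clusters, so $(M_1^0)^\chi=M_1^0$. Also $\|(V_1')^\chi\|\le\gamma_2/2$. The block of $M_1^\chi$ on $R_1\setminus R_2$ therefore has an inverse of norm at most $2/\gamma_2$. The Schur complement of $M_1$ on $R_2$ is then $M_2=M_1^0+V_2$, with $\|V_2^\chi\|\le\gamma_2\le1$. Choosing $\chi=5\Lambda d_1(\cdot,y)$ gives
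$$|V_2(x,y)|\le e^{-5\Lambda d_1(x,y)}.$$

The function $\varphi$ is an allowed choice of $\chi$, with Lipschitz constant $\Lambda$ for $d_1$. It takes equal values at points of $R_2$ with $d_1\le\ell_2$. Since $4\Lambda\ell_2\ge5\kappa N$,
$$\|M_2^\varphi-M_2\|\le|\Omega_N|e^{-4\Lambda\ell_2}\le e^{-4\kappa N}\le\gamma_3/4.$$
The matrix $M_2^{-1}$ is a block of $M^{-1}$, so $\|(M_2^\varphi)^{-1}\|\le4/\gamma_3$.

In both eliminations, the inverse of the eliminated block times either off-diagonal block has norm at most one, also after conjugation by $e^\varphi$. The block inversion formula then gives $\|(M_1^\varphi)^{-1}\|\le2/\gamma_2+8/\gamma_3$. Applying it again gives $\|(M^\varphi)^{-1}\|\le4e^\Lambda+4/\gamma_2+16/\gamma_3$. ∎

### Induction on the radius

For every $1\le N\le N_*$, assume (I) and (II), and assume that $E_{N-1}$ is at distance at least $\gamma_3$ from the spectrum of $K_{\Omega_N\setminus s}$. By Lemmas 2(a) and 3, the total probability of failure is at most
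$$2N_*e^{-\Lambda}+\sum_{N\ge1}4e^{-\kappa N}\le e^{-\beta}.$$

We construct eigenvectors $\psi_N$ of $K_{\Omega_N}$, with eigenvalue $E_N$ and $\psi_N(s)=1$, such that
$$\|\psi_N-s\|\le e^{-8\Lambda}\sum_{j=1}^Ne^{-j},\qquad\|(K-E_N)\psi_N\|\le r_N=2e^{-9\Lambda-\Lambda N/10}.\tag{10}$$
For $N=0$, take $\psi_0=s$ and use (7).

Given $\psi_{N-1}$, Lemma 2(b) provides $\psi_N$ with $\|\psi_N-\psi_{N-1}\|\le4r_{N-1}/\gamma_3\le e^{-8\Lambda-N}$. Thus $\xi\in\mathcal A_N$, the eigenvalue is $E_N$, and $\|M^{-1}\|\le2/\gamma_3$.

On $\Omega_N\setminus s$ we have $\psi_N=-M^{-1}Vs$. By (7) and Lemma 5,
$$\|e^\varphi(\psi_N-s)\|\le24e^{-9\Lambda}/(\gamma_2\gamma_3)\le e^{\Lambda N/40}.$$
By Lemma 4, the part of $\psi_N$ at distance at least $N/2$ from $s$ has norm at most $e^{-\Lambda N/10}$.

The vector $(K-E_N)\psi_N$ is the part of $V\psi_N$ outside $\Omega_N$. The outer part of $\psi_N$ contributes at most $e^{-9\Lambda-\Lambda N/10}$ to it. The inner part must move a distance greater than $N/2$, so by (7) it contributes at most $2e^{-9\Lambda-5\Lambda N}$. This proves (10), and $N=N_*$ gives (4).

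Finally, suppose $n\le\Lambda N_*/20$. Apply Lemma 2 to the set of all register states, with $E=E_{N_*}$ and $\gamma=e^{-\beta}/(4n2^n)$. Except with a further probability $e^{-\beta}$, there is an exact eigenvector within $4r_{N_*}/\gamma\le e^{-\beta}$ of $\psi_{N_*}$. The Proposition is proved. ∎

## III. Standard generic quantum computer model

In the SGQC model, the $\Gamma_i$ in (3) are independent and uniform in $[\Delta_0-\delta/2,\Delta_0+\delta/2]$. The graph is a square lattice, and the $J_{ij}$ are independent and uniform in $[-J,J]$. Except in Theorem 2(b), we allow any graph of degree at most $z$ and condition on arbitrary couplings. From now on, constants depend only on $z$ and on the exponent $\epsilon$ or $a$, and $\lambda$ is assumed large.

Take $J=1$ again. Divide the frequency band into $\lceil e^\lambda\rceil$ equal intervals, and let $\bar\Gamma_i$ be the centre of the interval containing $\Gamma_i$. Conditionally on $\bar\Gamma$, we are in the setting of Section II. Choose $\beta=\alpha\lambda$ with a small constant $\alpha>0$. Conditioning on all but one frequency in a pattern gives
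$$\mathbb P(|v\cdot\bar\Gamma|\le u)\le3ue^{-\lambda}\qquad(u\ge1).\tag{11}$$

Suppose $J\le\delta n^{-1-\epsilon}$, and let $\Sigma$ be the sum of $\min(1,|v\cdot\bar\Gamma|^{-1})$ over all patterns. Integrating (11), we find for small enough $\alpha$ that
$$\mathbb E\,\Sigma\le3ne^{C\beta}(1+\lambda)e^{-\lambda}\le e^{-8\beta}.$$
Thus $\Sigma\le e^{-7\beta}$ with probability at least $1-e^{-\beta}$. On this event there is no collision. Moreover, the construction of $G_j$ gives
$$\|U-1\|\le\sum_j\|G_j\|\le\tfrac12\Sigma\sum_j\|O_j\|_{(b_j)}\le p\Sigma\le e^{-\beta}.\tag{12}$$

**Theorem 1.** *Let $n$ be large and $J\le\delta\exp[-C(n\ln n)^{1/5}]$. For each register state $s$, with probability at least $1-e^{-c\lambda}$, the Hamiltonian $H$ has a normalized eigenstate $\phi$ with $|\langle s|\phi\rangle|^2\ge1-e^{-c\lambda}$.*

*Proof.* For large $C$, the hypothesis implies both $J\le\delta n^{-2}$ and $n\le c\beta^5/\ln\beta$. Take the exact eigenvector $\psi$ of the Proposition, normalize $U^\dagger\psi$, and use (12). ∎

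By Markov's inequality, with high probability the conclusion holds for all but a fraction $e^{-c\lambda/2}$ of the register states. Distinct register states give distinct eigenstates. The entropy $S_q$ of these eigenstates in the register basis is $O((n+\lambda)e^{-c\lambda})$, which tends to zero. So the melting border defined by $S_q=1$ in [1,3] is, for typical eigenstates, at least $\delta\exp[-C(n\ln n)^{1/5}]$.

## IV. Time scales below and above the chaos border

Let $F_s(t)=|\langle s|e^{-iHt}|s\rangle|^2$, and let $T$ be the time (2).

**Theorem 2.** *(a) Let $J\le\delta n^{-1-\epsilon}$. For each register state $s$, with probability at least $1-e^{-c\lambda}$,*
$$F_s(t)\ge1-e^{-c\lambda}\quad\text{for all }|t|\le T.$$

*(b) In the SGQC model, let $J\le\delta$ and $nJ/\delta\to\infty$. Suppose that $s$ has at least $n/10$ antiparallel bonds, as almost all register states do. Then $F_s(t_0/J)\to0$ in probability, where $t_0>0$ is an absolute constant.*

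*Proof.* (a) Put $\phi=U^\dagger\psi$. By (4) and (12), $\|\phi-s\|\le3e^{-\beta}$. Duhamel's formula gives
$$\|e^{-iHt}s-e^{-iEt}s\|\le6e^{-\beta}+J|t|\exp(-c\beta^5/\ln\beta).$$
This is at most $7e^{-\beta}$ for $|t|\le T$, if the constant in (2) is small enough.

(b) This makes the first-order counting of [1,4] rigorous. Choose $cn$ disjoint antiparallel bonds. Independently, each has $|\Gamma_i-\Gamma_j|\le J$ and $|J_{ij}|\ge J/2$ with probability at least $J/(2\delta)$. The number $m$ of such bonds tends to infinity in probability.

For such a bond $e$, let $\Pi_e$ project on the states in which both of its qubits are flipped relative to $s$. In the interaction picture with respect to $\sum\Gamma_i\sigma_i^z$, the Hamiltonian $H_I(u)$ has nearest-neighbour terms of norm at most $J$. Hence
$$\Pi_e(t)=\Pi_e+i\int_0^t[H_I(u),\Pi_e]\,du+O(J^2t^2).$$
Now $\Pi_es=0$, and $\Pi_eH_I(u)s$ is a fixed vector of norm at least $J/2$ times a phase of frequency at most $2J$. For $Jt\le1$ this gives $\|\Pi_e(t)s\|\ge Jt/4-CJ^2t^2$. At $t=t_0/J$ with $t_0$ small, the mean of $\sum_e\Pi_e$ is therefore at least $cm$.

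By the Lieb–Robinson bound, connected correlations created from a product state in a time $t\le1/J$ decay exponentially with distance, uniformly in $n$ [21]. So the variance of $\sum_e\Pi_e$ is at most $Cm$. Since this sum vanishes on $s$, Chebyshev's inequality gives $F_s(t)\le C/m$. ∎

The lifetime of a typical register state thus changes from order $1/J$ to at least $T$ at $J=\delta n^{-1+o(1)}$. The loss in part (b) comes from a few resonant bonds, and it can be avoided. Mark every qubit that belongs to the set $S$ of a collision. This rule uses the frequencies only to accuracy $J$. Switch off all couplings of the marked qubits. In the resulting system, let $p_i(s,t)$ be the probability that qubit $i$ is found flipped at time $t$ when the initial state is $s$.

**Theorem 3.** *Fix any $a>0$ and let $J\le\delta n^{-a}$. Each qubit is marked with probability at most $(J/\delta)^{1/2}$, and for every $i$,*
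$$\mathbb E\,\sup_{|t|\le T}\,2^{-n}\sum_sp_i(s,t)\le e^{-c\lambda}.$$

*Proof.* By (11), the marking probability is at most $3e^{C\beta+7\beta-\lambda}$. This is at most $e^{-\lambda/2}$ for small $\alpha$. Marked qubits never flip. Conditionally on $\bar\Gamma$, the unmarked qubits form a graph without collisions, so the Proposition applies to it with $A=1/(a\alpha)$.

Let $Z=\sigma_i^z$. Write $Z(t)$ and $\tilde Z(t)$ for its evolution under $H$ and under $UHU^\dagger$. For each $s$ satisfying (4), Duhamel's formula gives $\|(\tilde Z(t)-Z)s\|=O(e^{-\beta})$ for all $|t|\le T$. The other states form an expected fraction at most $2e^{-\beta}$. In the normalized Hilbert–Schmidt norm, therefore,
$$\mathbb E\sup_{|t|\le T}\|\tilde Z(t)-Z\|_{\rm HS}^2=O(e^{-\beta}).$$
Since $\|UZU^\dagger-Z\|\le e^{-\beta}$, the same bound holds for $Z(t)-Z$. Finally, $\|Z(t)-Z\|_{\rm HS}^2=4\cdot2^{-n}\sum_sp_i(s,t)$. ∎

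## V. Conclusion

The border $\delta/n$ gives the correct power of $n$ for the loss of a typical register state. Below it, processes of all orders together leave the register intact for a time of at least $J^{-1}\exp(c\lambda^5/\ln\lambda)$. When this time exceeds the inverse many-body level spacing, almost all exact eigenstates are close to register states. Above the border, disconnecting a vanishing fraction of the qubits restores the same lifetime for stored bits, at couplings that fall as an arbitrarily small power of $n$.

The constants are not optimized, and we do not know whether the power five is optimal. The proof needs the number $2^{4m_1}$ of states in a resonant region to stay below the inverse matrix element $e^\Lambda$. This resembles the condition that prevents an avalanche [10]. We have not proved Poisson level statistics, localization of exact eigenstates at power-law coupling, or Theorem 3 with the marked qubits left connected.

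## References

[1] B. Georgeot and D. L. Shepelyansky, Phys. Rev. E **62**, 3504 (2000).

[2] B. Georgeot and D. L. Shepelyansky, Phys. Rev. E **62**, 6366 (2000).

[3] D. L. Shepelyansky, *Quantum Chaos & Quantum Computers*, quant-ph/0006073.

[4] S. Åberg, Phys. Rev. Lett. **64**, 3119 (1990).

[5] B. L. Altshuler, Y. Gefen, A. Kamenev and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997); D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[6] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[7] *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

[8] D. S. Borgnia *et al.*, arXiv:2612.43760.

[9] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.

[10] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[11] S. Gopalakrishnan and D. A. Huse, Phys. Rev. B **99**, 134305 (2019).

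[12] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.

[13] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[14] D. M. Basko, Ann. Phys. **326**, 1577 (2011).

[15] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[16] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] N. N. Nekhoroshev, Russ. Math. Surveys **32**(6), 1 (1977).

[20] A. M. Odlyzko, J. Combin. Theory A **47**, 124 (1988).

[21] S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
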